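\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\L}{\Lambda}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title[Hochschild cohomology of a commutative algebra]
{The Hochschild cohomology ring modulo nilpotence of a commutative algebra}
\author{Claude}
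\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the Snashall--Solberg conjecture for finite dimensional
commutative algebras. In positive characteristic the Hochschild
cohomology ring modulo nilpotence of every such algebra is finitely
generated, and for a local algebra over an algebraically closed field it
is a polynomial ring up to Frobenius. In characteristic zero the ring of
invariants of any linear representation of a connected algebraic group
occurs as such a ring, and the conjecture fails, even for commutative
Gorenstein algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\L$ be a finite dimensional algebra over a field $K$, and let $\N$
be the ideal generated by the homogeneous nilpotent elements in the
Hochschild cohomology ring $\HH^*(\L)$. The support varieties of
$\L$-modules introduced by Snashall and Solberg lie in the spectrum of
the commutative ring $\HH^*(\L)/\N$, and they conjectured in \cite{SS}
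that this ring is finitely generated. In this paper we decide the
conjecture for commutative $\L$. The answer depends on the field:
\emph{it holds for all commutative $K$-algebras if and only if $K$ has
positive characteristic} (Theorem \ref{thm:main}).

In each case we prove more. Let $\L$ be commutative and local with
residue field $K$. If $K$ is perfect of characteristic $p$, then
$\HH^*(\L)/\N$ agrees, up to taking $p$-th powers, with a polynomial ring
in at most $\dim_K\rrad/\rrad^2$ variables, where $\rrad$ is the radical
(Theorem \ref{thm:structure}). So the ambient variety for supports is
always homeomorphic to a weighted projective space. If $K$ has
characteristic zero, then for every connected algebraic group
$G\subseteq\operatorname{GL}(V)$ there is such a $\L$ with
$\HH^*(\L)/\N\cong K[V]^G$ (Corollary \ref{cor:invariants}). Snashall
asked in \cite{Sn} for a description of the algebras that satisfy the
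conjecture. Already for commutative algebras, this question therefore
contains Hilbert's fourteenth problem for connected groups.

Green, Snashall and Solberg proved the conjecture for monomial algebras
\cite{GSS}. It also holds under the finiteness conditions of
\cite{EHSST}, which are satisfied by group algebras and by complete
intersections. A commutative local algebra satisfies these conditions
only if it is a complete intersection, since they force the Betti
numbers of $K$ to grow polynomially (see \cite[\S8.1]{Av}). The first
counterexample was found by Xu \cite{X} in characteristic two, and
Snashall \cite{Sn} extended it to all fields. Recently Wang and Zhou
\cite{WZ} obtained a symmetric counterexample from it. These algebras are
not commutative, and they fail the conjecture in every characteristic.
To our knowledge neither a commutative counterexample nor a finiteness
theorem for arbitrary commutative algebras was known.

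The proof in positive characteristic follows the plan of \cite{GSS}. One
maps $\HH^*(\L)$ to the graded centre of $E(\L)=\Ext^*_\L(K,K)$, shows
that this centre is finitely generated modulo nilpotence, and shows that
the image is large. (The image is an $A_\infty$-centre; see \cite{BG}.)
In place of the combinatorics of paths we use the Hopf algebra structure
of $E(\L)$. The central primitive elements of even degree generate a
polynomial ring, a Koszul complex bounds the number of variables, and
modulo nilpotence the whole centre is a finite module over this ring.
This part is close in spirit to the work of F\'elix, Halperin,
Jacobsson, L\"ofwall and Thomas on radicals and depth
\cite{FHJLT,FHT}; for the image of Hochschild cohomology in rational
homotopy theory see \cite{FTV}.

In characteristic zero we construct trivial extensions of complete
intersections for which the obstruction to lifting a polynomial in the
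cohomology operators is a prescribed derivation. The ring
$\HH^*(\L)/\N$ is then the kernel of that derivation. This explains the
role of the characteristic, since in characteristic $p$ a derivation
kills all $p$-th powers. Obstructions for a single class of degree two
appear in Avramov's embedded deformation problem, for which see
\cite{BGP}.

Section 1 collects the facts we need about $E(\L)$ and about Hopf
algebras. The graded centre of $E(\L)$ is studied in Section 2 and
compared with Hochschild cohomology in Section 3. Finite generation in
positive characteristic is proved in Section 4. Section 5 treats trivial
extensions, and Section 6 contains the construction just mentioned. In
the last section we realise rings of invariants, deduce the main theorem
and work out an example.

\section{Preliminaries}

From now on $\L$ is a finite dimensional commutative $K$-algebra. We call
$\L$ \emph{local} if its radical $\rrad$ satisfies $\L/\rrad=K$, and then
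$\dim_K\rrad/\rrad^2$ is its \emph{embedding dimension}. For a bimodule
$X$ we write $C^*(\L,X)$ for the Hochschild cochain complex and
$H^*(\L,X)$ for its cohomology. Modules are regarded as symmetric
bimodules. As $\HH^*(\L)$ is graded commutative, $\N$ consists of all its
nilpotent elements.

Let $\L$ be local. We identify $E(\L)$ with $H^*(\L,K)$. The surjection
$\L\to K$ induces a ring homomorphism
\[\varphi\colon\HH^*(\L)\to E(\L),\]
whose image lies in the graded centre $Z_{\gr}(E(\L))$ by \cite{SS}. The
kernel of $\varphi$ consists of the classes represented by cochains with
values in $\rrad$, so it is nilpotent. Hence $\varphi$ induces an
inclusion
\[\HH^*(\L)/\N\subseteq Z_{\gr}(E(\L))/\N_Z,\]
where $\N_Z$ is the ideal of nilpotent elements of the graded centre.

Commutativity of $\L$ enters through the following theorem of
Milnor--Moore, Andr\'e and Sj\"odin. Brackets are graded commutators, and
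in a graded Lie algebra the square of an odd element is part of the
structure.

\begin{thm}[{\cite[\S\S10.1, 10.2]{Av}}]\label{thm:lie}
If $\L$ is local, then $E(\L)$ is the universal enveloping algebra $UL$
of a graded Lie algebra $L=\bigoplus_{i\geq1}L^i$ with each $L^i$ finite
dimensional. The ordered monomials in a homogeneous basis of $L$, in
which odd elements have exponent at most one, form a basis of $UL$.
\end{thm}

In particular $E(\L)$ is a cocommutative Hopf algebra in which the
elements of $L$ are primitive. All Hopf algebras below are graded,
connected and finite dimensional in each degree. We write $H^+$ for the
augmentation ideal of $H$.

\begin{thm}[{\cite[\S\S3, 4]{MM}}]\label{thm:mm}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item A Hopf algebra map defined on $H$ is injective if it is injective
on primitive elements.
\item $H$ is a free module over every Hopf subalgebra $H'$. If $H'$ is
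central, then $H'$ is the set of all $x\in H$ such that $\Delta(x)$ and
$x\otimes1$ have the same image in $H\otimes(H/H'^+H)$.
\item In characteristic $p$, the algebra $H$ is generated by its
primitive elements if and only if its graded dual is graded commutative
and satisfies $x^p=0$ for all $x$ of positive degree.
\end{enumerate}
\end{thm}

The condition in (3) passes to quotients of the dual. So in
characteristic $p$ every Hopf subalgebra of $UL$ is generated by its
primitive elements.

\section{The graded centre of the Ext algebra}

In this section $K$ is a perfect field of characteristic $p$, and $E=UL$
is as in Theorem \ref{thm:lie}. We write $Z$ for the graded centre of $E$
and $P$ for the space of primitive elements. Our aim is to compare $Z$
with the subalgebra generated by the even elements of $Z\cap P$. Note
that $P$ is closed under brackets, squares of odd elements and $p$-th
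powers of even elements.

\begin{lem}\label{lem:prim}
\begin{enumerate}
\item The odd elements of $P$ and their squares lie in $L$, and
$[P,P]\subseteq L$.
\item If $x\in P$ is nonzero of even degree, then $x^p\notin L$. In
particular $x$ is not nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a homogeneous basis of $L$. The ordered monomials identify the
coalgebra $E$ with the tensor product of the coalgebras $K[x]$ for even
basis elements $x$ and $K\oplus Kx$ for odd ones. So $P$ is spanned by
$L$ and the powers $x^{p^j}$ of the even basis elements. For such $x$ we
have $\ad(x^{p^j})=(\ad x)^{p^j}$. This gives $[P,L]\subseteq L$, and
then $[x^{p^j},y]=(\ad x)^{p^j-1}[x,y]\in L$ for $y\in P$. Hence (1)
holds.

Filter $E$ by the length of monomials. The leading term of the element
$x$ in (2) is a nonconstant element of the polynomial ring on the even
part of $L$. Therefore $x^p$ has length at least $p$.
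\end{proof}

\begin{defin}
Let $\fz$ be the span of the even elements of $Z\cap P$, and let $\C$ be
the subalgebra generated by $\fz$.
\end{defin}

The map $x\mapsto x^p$ is additive and injective on $\fz$, and its image
$\fz^p$ is a subspace because $K$ is perfect. Choose a homogeneous basis
$c_1,c_2,\ldots$ of a complement of $\fz^p$ in $\fz$.

\begin{lem}\label{lem:poly}
The elements $c_i^{p^j}$ with $j\geq0$ form a basis of $\fz$. The algebra
$\C$ is the polynomial ring on the $c_i$, and $E$ is a free $\C$-module.
\end{lem}

\begin{proof}
The $c_i^{p^j}$ span $\fz$ by induction on the degree. In a linear
relation between them the terms with $j=0$ vanish by the choice of the
$c_i$. We may then take a $p$-th root and repeat, so the relation is
trivial. Thus the Hopf algebra map to $E$ from a polynomial ring on
primitive generators $c_i$ is injective on primitive elements. Now apply
Theorem \ref{thm:mm}(1) and (2).
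\end{proof}

The centre $Z$ need not be a Hopf subalgebra. We enlarge it to one by
taking the locally finite part for the adjoint action, as in \cite{KLNY}.

\begin{defin}
Let $F$ be the sum of all finite dimensional graded subspaces
$V\subseteq E$ with $[L,V]\subseteq V$. For $m\geq1$ let $I_m$ be the
span of the odd elements of $P\cap F$ of degree at least $m$.
\end{defin}

\begin{lem}\label{lem:F}
The space $F$ is a Hopf subalgebra of $E$. It contains $Z$ and is
generated by $P\cap F$.
\end{lem}

\begin{proof}
Clearly $Z\subseteq F$, and $F$ is a subalgebra by the Leibniz rule. Let
$V$ be as in the definition, and let $V'$ be the smallest subspace with
$\Delta(V)\subseteq V'\otimes E$. It is graded and finite dimensional.
For $y\in L$ and $v\in V$ we have
\[(\ad y\otimes1)\Delta(v)=\Delta([y,v])-(1\otimes\ad y)\Delta(v)
\in V'\otimes E.\]
Since $V'$ is spanned by the contractions of the $\Delta(v)$ with
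functionals on the second factor, $[y,V']\subseteq V'$. So
$V'\subseteq F$, and $\Delta(F)\subseteq F\otimes F$ by
cocommutativity. The last claim follows from Theorem \ref{thm:mm}(3).
\end{proof}

We show in the next section that for $E=E(\L)$ there are only finitely
many $c_i$. The following two results draw the consequences.

\begin{prop}\label{prop:finite}
Suppose that $\C$ is finitely generated. For all large $m$, the space
$I_m$ lies in the graded centre of $F$, every finite subset of the ideal
$I_mF$ generates a nilpotent ideal of $F$, and $F/I_mF$ is a finitely
generated $\C$-module.
\end{prop}

\begin{proof}
Let $x\in P\cap F$ be of even degree. Since $[L,x]$ is finite
dimensional, $x$ commutes with $L^i$ for all large $i$. The map $\ad x$
preserves $L$ and raises degrees, so some power of it kills $L$. Hence
$x^{p^j}\in\fz$ for large $j$.

Choose $m_0$ greater than the degrees of all the $c_i$, and suppose that
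$x$ has degree at least $m_0$. By Lemma \ref{lem:poly} and a comparison
of degrees, $x^{p^j}$ is a linear combination of elements $c_i^{p^k}$
with $k>j$. So $x^{p^j}=c^{p^j}$ for some $c\in\fz^p$. Then $x-c$ is an
even nilpotent primitive element, and $x=c$ by Lemma \ref{lem:prim}(2).
Using that lemma again, we obtain:
\begin{equation}\label{eq:large}
\text{an even element of $P\cap F$ of degree $\geq m_0$ lies in $\fz$,
and is zero if it lies in $L$.}
\end{equation}

Now let $m\geq m_0$ be so large that the even elements of $P\cap F$ of
degree less than $m_0$ commute with $L^i$ for $i\geq m$. Let $x\in I_m$
be homogeneous. Then $x\in L$, so $x$ commutes with all even elements of
$P\cap F$. If $y\in P\cap F$ is odd, then $[x,y]$ and $x^2$ are even
elements of $L\cap F$ of degree at least $m_0$, and they vanish by
\eqref{eq:large}. By Lemma \ref{lem:F}, $I_m$ is therefore spanned by
graded central elements of $F$ of square zero. This proves the first two
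claims.

By \eqref{eq:large}, $P\cap F$ is the sum of $\fz$, $I_m$ and its part of
degree less than $m$. Choose a homogeneous basis of this last, finite
dimensional, space. By induction on length, $F/I_mF$ is spanned over $\C$
by the ordered monomials in this basis with odd exponents at most one.
Each even basis element has a power in $\fz$, so finitely many of these
monomials suffice.
\end{proof}

\begin{prop}\label{prop:power}
Suppose that $\C$ is finitely generated. If $z\in Z$ is homogeneous, then
$z^{p^j}\in\C$ for all large $j$.
\end{prop}

\begin{proof}
If $z$ has odd degree, then either $z^2=0$ or $p=2$. So we may assume
that $z$ has even degree. Let $H=F/\C^+F$. By Proposition
\ref{prop:finite}, the graded algebra $H/I_mH$ is finite dimensional, and
every finite subset of $H^+$ generates a nilpotent subalgebra. Consider
the algebra map $\Delta'\colon F\to F\otimes H$ induced by $\Delta$. We
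have $\Delta'(z)=z\otimes1+\nu$ with $\nu\in F\otimes H^+$, and $\nu$ is
nilpotent. As $z\otimes1$ is central,
\[\Delta'(z^{p^j})=z^{p^j}\otimes1+\nu^{p^j}=z^{p^j}\otimes1\]
for large $j$. Hence $z^{p^j}\in\C$ by Theorem \ref{thm:mm}(2).
\end{proof}

\section{The graded centre and Hochschild cohomology}

Let $\L$ be local over a perfect field of characteristic $p$, and apply
the notation of Section 2 to $E=E(\L)$. We first lift powers of central
elements to $\HH^*(\L)$. This is the usual Frobenius argument for a
multiplicative spectral sequence of finite length; compare \cite{NWW}.

\begin{lem}\label{lem:lift}
Suppose that $\rrad^\ell=0$. If $z\in Z$ has even degree, then
$z^{p^{\ell-1}}\in\Im\varphi$.
\end{lem}

\begin{proof}
Filter the differential graded algebra $C^*(\L,\L)$ by the ideals
$C^*(\L,\rrad^i)$. The first page of the resulting spectral sequence is
the algebra $E\otimes\gr\L$, and $d_i=0$ for $i\geq\ell$. The permanent
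cycles of filtration zero form $\Im\varphi$. The element $z\otimes1$ is
central on the first page. If $y$ is central of even degree on the $i$-th
page, then $d_i(y^p)=py^{p-1}d_i(y)=0$, and $y^p$ is central on the next
page. Apply this $\ell-1$ times.
\end{proof}

Hochschild classes act on the derived category of $\L$, so we can use the
lifts to form Koszul objects. The next proof is a ghost map argument of
the kind used in \cite{BIKO}. The bound is analogous to the bound on the
depth of $L$ in \cite{FHJLT}.

\begin{prop}\label{prop:bound}
The number of variables $c_i$ of $\C$ is at most the embedding dimension
$n$ of $\L$.
\end{prop}

\begin{proof}
Suppose that $c_1,\ldots,c_{n+1}$ exist. By Lemma \ref{lem:lift} there
are a power $q$ of $p$ and classes $\chi_i\in\HH^{d_i}(\L)$ with
$\varphi(\chi_i)=c_i^q$. Here $d_i\geq2$. Put $X_0=K$ and define $X_i$
inductively by triangles
\[X_{i-1}[-d_i]\xrightarrow{\ \chi_i\ }X_{i-1}\xrightarrow{\ u_i\ }X_i
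\longrightarrow X_{i-1}[1-d_i]\]
in the derived category. On $\Ext^*_\L(X_{i-1},K)$ the first map induces
multiplication by $c_i^q$. By Lemma \ref{lem:poly} the $c_i^q$ form a
regular sequence on $E$. It follows by induction that
$\Ext^*_\L(X_i,K)$ is a shift of $E/(c_1^q,\ldots,c_i^q)$ and that
$\Ext^*_\L(u_i,K)=0$. Dually $u_i\otimes^{\mathbf L}_\L K$ is zero on
cohomology. Being a map of complexes of vector spaces, it is zero.

Let $u=u_{n+1}\cdots u_1$, and let $Y$ be the Koszul complex on a minimal
generating set of $\rrad$. It is a complex of free modules in
cohomological degrees $-n,\ldots,0$, and its cohomology is killed by
$\rrad$. If $Y'\to Y_0\to Y''$ is a triangle, and $v$ and $w$ are
composable maps with $v\otimes^{\mathbf L}Y''=0$ and
$w\otimes^{\mathbf L}Y'=0$, then $wv\otimes^{\mathbf L}Y_0=0$. Applying
this to the truncations of $Y$, which has at most $n+1$ nonzero
cohomology modules, gives $u\otimes Y=0$.

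On the other hand, each $X_i$ has cohomology in degrees $\geq0$, so the
cones of the $u_i$, and hence the cone of $u$, have cohomology in degrees
$\geq1$. The cone of $u\otimes Y$ therefore has cohomology in degrees
$\geq1-n$. Thus $u\otimes Y$ is injective on $H^{-n}(K\otimes Y)=K$, a
contradiction.
\end{proof}

\section{Finite generation in positive characteristic}

We now combine the last two sections, first over a perfect field.

\begin{thm}\label{thm:structure}
Let $\L$ be a local commutative algebra of embedding dimension $n$ over a
perfect field $K$ of characteristic $p$. There are a polynomial
subalgebra $\C=K[c_1,\ldots,c_r]$ of $Z_{\gr}(E(\L))$ with $r\leq n$ and a
power $q$ of $p$ such that
\[K[c_1^q,\ldots,c_r^q]\ \subseteq\ \HH^*(\L)/\N\ \subseteq\
Z_{\gr}(E(\L))/\N_Z\]
are finite extensions of domains, and the $q$-th power of every element
of the last ring lies in $\C$. In particular these rings are finitely
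generated of Krull dimension $r$, and their projective spectra are
homeomorphic to a weighted projective space.
\end{thm}

\begin{proof}
By Lemma \ref{lem:poly} and Proposition \ref{prop:bound}, $\C$ is a
polynomial ring in $r\leq n$ variables. It embeds in $Z/\N_Z$ since it is
reduced. Take $m$ as in Proposition \ref{prop:finite}. Then
$Z/(Z\cap I_mF)$ is a submodule of the finitely generated $\C$-module
$F/I_mF$, and $Z\cap I_mF\subseteq\N_Z$. Hence $Z/\N_Z$ is a finitely
generated $\C$-module.

Apply Proposition \ref{prop:power} to finitely many homogeneous
generators of $Z/\N_Z$, and Lemma \ref{lem:lift} to the $c_i$. This gives
a $q$ with the stated properties. The $q$-th power map embeds the reduced
ring $Z/\N_Z$ in $\C$, so $Z/\N_Z$ is a domain. Finally, the $q^2$-th
power of every element of $Z/\N_Z$ lies in $K[c_1^q,\ldots,c_r^q]$, so
both inclusions induce homeomorphisms of spectra.
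\end{proof}

The bound $r\leq n$ is attained by complete intersections, for instance
by $K[x_1,\ldots,x_n]/(x_1^3,\ldots,x_n^3)$. Finite generation modulo
nilpotence does not formally descend along infinite inseparable
extensions, so the passage to an arbitrary field needs a little care.

\begin{thm}\label{thm:positive}
Let $\L$ be a finite dimensional commutative algebra over a field $K$ of
positive characteristic. Then $\HH^*(\L)/\N$ is a finitely generated
$K$-algebra. Its Krull dimension is at most the number of elements needed
to generate $\L$ as a $K$-algebra.
\end{thm}

\begin{proof}
Suppose first that $\L$ is local, and let $\overline K$ be an algebraic
closure of $K$. The definitions of $P$, $F$ and $I_m$ make sense over
$K$. They commute with extension of scalars, because a homogeneous
element lies in $F$ exactly when it is killed by the adjoint action of
$E^i$ for all large $i$. Put $R=\Im\varphi/(\Im\varphi\cap I_mF)$ with
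$m$ large. By Propositions \ref{prop:finite} and \ref{prop:bound} and
Lemma \ref{lem:lift}, applied over $\overline K$, the algebra
$R\otimes_K\overline K$ is a finitely generated module over
$\overline K[c_1^q,\ldots,c_r^q]$. So $R$ is a finitely generated
$K$-algebra. The ideal $\Im\varphi\cap I_mF$ consists of nilpotent
elements, so $\HH^*(\L)/\N$ is the quotient of $R$ by its nilradical. It
is thus finitely generated, of Krull dimension at most $r$.

In general, choose a finite extension $K'$ of $K$ such that
$\L'=\L\otimes_KK'$ is a product of local $K'$-algebras. Their embedding
dimensions are at most the number of generators of $\L$. By the first
part $\HH^*(\L')/\N$ is finitely generated and satisfies the bound. Since
$\HH^*(\L')=\HH^*(\L)\otimes_KK'$, it contains $\HH^*(\L)/\N$ and is a
finitely generated module over it. The claim follows from the Artin--Tate
lemma.
\end{proof}

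\section{Trivial extensions}

We turn to the construction of algebras with prescribed Hochschild
cohomology modulo nilpotence. Let $B$ be a local commutative algebra, put
$B^e=B\otimes_KB$, and let $M$ be a finite dimensional $B$-module. The
trivial extension $B\ltimes M$ is the local commutative algebra
$B\oplus M$ with $M^2=0$. In this section we determine which Hochschild
classes of $B$ extend to it.

The maps $\lambda(\chi)=\chi\otimes_BM$ and $\rho(\chi)=M\otimes_B\chi$
are ring homomorphisms from $\HH^*(B)$ to the graded centre of
$\Ext^*_{B^e}(M,M)$. They are natural in $M$. Put
\[\delta_M=\lambda-\rho\colon\HH^*(B)\to\Ext^*_{B^e}(M,M).\]
Then $\Ker\delta_M$ is a graded subalgebra, and
$\Ker\delta_{M\oplus M}=\Ker\delta_M$.

We recall the description by cochains (see \cite{CMRS}). Grade
$\L=B\ltimes M$ by placing $B$ in degree $0$ and $M$ in degree $1$, and
call the induced grading on $C^*(\L,\L)$ the \emph{weight}. The weights
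are at most $1$. The part $C_0$ of weight zero lies in an exact sequence
of complexes
\[0\to J\to C_0\to C^*(B,B)\to0,\qquad
J^{n+1}=\bigoplus_{i+j=n}\Hom_K(B^{\otimes i}\otimes M\otimes
B^{\otimes j},M).\]
Tensoring $M$ on both sides with the bar resolution of $B$ shows that
$H^{n+1}(J)=\Ext^n_{B^e}(M,M)$. If a cocycle $f\in C^n(B,B)$ is extended
by zero to $\L$, its coboundary is
\begin{equation}\label{eq:connecting}
1_M\cup f-(-1)^nf\cup1_M\ \in J^{n+1},
\end{equation}
where $1_M\in J^1$ is the identity of $M$. So the connecting homomorphism
is $\delta_M$, up to a sign depending only on $n$.

Restricting cochains to $B$ and projecting their values to $B$ gives a
ring homomorphism $\psi\colon\HH^*(\L)\to\HH^*(B)$. It vanishes in
nonzero weights, so $\Im\psi=\Ker\delta_M$.

\begin{prop}\label{prop:trivial}
The map $\psi$ induces a surjection from $\HH^*(B\ltimes M)/\N$ onto the
image of $\Ker\delta_M$ in $\HH^*(B)/\N$. This is an isomorphism if $M$
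has the form $M'\oplus M'$.
\end{prop}

\begin{proof}
Only the last claim remains, and for this we show that $\Ker\psi$ lies in
$\N$. Classes of weight $1$ and classes coming from $J$ have values in
$M$, so they have square zero. It is therefore enough to show that a
homogeneous class $\chi$ of weight $-i<0$ is nilpotent.

Write $M=M'\otimes W$, and let $w_1,w_2$ be a basis of the dual space
$W^*$. Let $Y_i$ be the part of weight $-i$ in $E(B\ltimes M')$. Since
$M^2=0$, the differential of $C^*(\L,K)$ does not affect the factors $W$.
So the part of weight $-i$ in $E(\L)$ is $Y_i\otimes(W^*)^{\otimes i}$,
and the product concatenates the words in $w_1,w_2$. Write
$z=\varphi(\chi)=\sum_uz_u\otimes u$, summed over the words $u$ of length
$i$. Fix $u$, and let $v$ be a word of length $i$ with a different first
letter. For homogeneous $y\in Y_i$ we have
\[z\cdot(y\otimes v)=\pm(y\otimes v)\cdot z.\]
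The coefficient of the word $uv$ is $z_uy$ on the left and zero on the
right. Hence $z_uY_i=0$ for all $u$. So $z^2=0$, and $\chi$ is nilpotent.
\end{proof}

\section{A family of commutative algebras}

In this section the characteristic of $K$ is not two. We construct pairs
$(B,M)$ for which $\delta_M$ is given by a derivation.

Let $Q=K[x_1,\ldots,x_n]$, let $f_1,\ldots,f_n$ be a regular sequence of
forms of the same degree $r\geq3$, and put $A=Q/(f_1,\ldots,f_n)$. Let
$\omega_k\in\HH^2(A)$ be the class of the first order deformation
\[A_k=Q[\varepsilon]/(\varepsilon^2,\ f_k-\varepsilon,\ f_l\text{ for }
l\neq k).\]
Put $S=K[\omega_1,\ldots,\omega_n]$. We use the standard description of
the Hochschild cohomology of a complete intersection (see \cite{BR}). For
an $A$-module $X$, the $(A\otimes S)$-module $H^*(A,X)$ is the cohomology
of the Koszul complex
\begin{equation}\label{eq:tate}
X\otimes S\otimes\textstyle\bigwedge(\xi_1,\ldots,\xi_n),\qquad
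d\xi_j=W_j:=\sum_k\dfrac{\partial f_k}{\partial x_j}\,\omega_k,
\end{equation}
where $\xi_j$ has cohomological degree one. This is compatible with the
internal grading. In particular $S$ embeds in $H^*(A,K)$.

Now let $h_1,\ldots,h_n\in Q$ be forms of the same degree, possibly zero,
and let $\fb$ be a proper homogeneous ideal of $Q$ such that
\begin{equation}\label{eq:condition}
\textstyle\sum_kf_kh_k\in\fb^2.
\end{equation}
Choose homogeneous generators $a_1,\ldots,a_s$ of $\fb$ and write
$\sum_kf_kh_k=\sum_ia_ib_i$ with homogeneous $b_i\in\fb$, all the terms
being of the same degree.

\begin{defin}\label{def:BM}
Let $D=K[t]/(t^2)$ and $B=A\otimes D$. Let $M$ be the free $A$-module
with basis $e_0,e_1,\ldots,e_{s+1}$, made into a $B$-module by
\[te_0=\textstyle\sum_{i=1}^sa_ie_i,\qquad te_i=b_ie_{s+1}\quad
(1\leq i\leq s),\qquad te_{s+1}=0.\]
Let $\fa$ be the ideal of $A\otimes S$ generated by $\fb$ and
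$W_1,\ldots,W_n$, and for $g\in S$ put
\[\gamma(g)=\sum_kh_k\frac{\partial g}{\partial\omega_k}\in A\otimes S.\]
\end{defin}

This is a module structure because $t^2e_0=\sum_kf_kh_ke_{s+1}=0$.

By the K\"unneth formula $\HH^*(B)=\HH^*(A)\otimes\HH^*(D)$. Let
$\sigma\in\HH^2(D)$ be the class of the deformation $t^2=\varepsilon$. On
$B$ it is represented by the cocycle
$\sigma(\alpha+\beta t,\alpha'+\beta't)=\beta\beta'$. We first separate
the nilpotent classes from the others.

\begin{lem}\label{lem:excess}
We have $\HH^*(B)=S[\sigma]\oplus\N$, and $\Ker\delta_M$ is the sum of
its intersections with the two summands.
\end{lem}

\begin{proof}
Grade $B$ by $\deg x_j=2$ and $\deg t=r$. The module $M$ can be graded
compatibly, since the degree of $a_ib_i$ does not depend on $i$. Define
the \emph{excess} of a class of cohomological degree $i$ and internal
degree $j$ to be $ri+j$. It is additive on products and is preserved by
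$\delta_M$. In \eqref{eq:tate} the elements $\omega_k$, $x_j$ and $\xi_j$
have excess $0$, $2$ and $r-2>0$. The algebra $\HH^*(D)$ has a basis
consisting of the powers $\sigma^i$, of excess $0$, together with $t$ and
the classes $\sigma^i\cdot t\frac{d}{dt}$, of excess $r$. So the excess
is nonnegative and bounded on $\HH^*(B)$, and the part of excess zero is
the polynomial ring $S[\sigma]$. The part of positive excess is then a
nilpotent ideal, and it equals $\N$.
\end{proof}

Regard $A=B/(t)$ as a $B$-module. Let $\pi\colon M\to A$ take the
coefficient of $e_0$, and let $\iota\colon A\to M$ send $1$ to $e_{s+1}$.
These maps are $B$-linear and $\pi\iota=0$. Put
\[\eta=\iota\circ\delta_A(\sigma)\circ\pi\in\Ext^2_{B^e}(M,M).\]
Then $\eta^2=0$. The next lemma is the central computation. The signs in
it do not depend on $g$.

\begin{lem}\label{lem:derivation}
We have $\fb\eta=0$, and $\delta_M(g)=\pm\rho(\gamma(g))\,\eta$ for all
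$g\in S$.
\end{lem}

\begin{proof}
Let $\theta=\iota\pi$. By \eqref{eq:connecting}, the class $\pm\eta$ is
represented by the cocycle $\zeta=\theta\cup\sigma-\sigma\cup\theta$ in
$J^3$. Explicitly, for $b,b'\in B$ and $m\in M$,
\[\zeta(b,b',m)=-\sigma(b,b')\theta(m),\quad\zeta(b,m,b')=0,\quad
\zeta(m,b,b')=\sigma(b,b')\theta(m).\]

Let $\tilde A$ be a commutative flat deformation of $A$ over
$K[\varepsilon]/(\varepsilon^2)$, and let $\tilde M$ be the free
$\tilde A$-module on $e_0,\ldots,e_{s+1}$. Suppose that $T$ is an
endomorphism of $\tilde M$ which lifts $t$ and satisfies
$T^2=\varepsilon h\theta$ for some $h\in A$. Define a commutative product
on $(\tilde A\otimes D)\oplus\tilde M$ by the product of
$\tilde A\otimes D$ and the rules
\[(\alpha+\beta t)m=\alpha m+\beta Tm,\qquad\tilde M\tilde M=0.\]
Its associator $(xy)z-x(yz)$ can be nonzero only when exactly one
argument lies in $\tilde M$. For $b=\alpha+\beta t$ and
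$b'=\alpha'+\beta't$, its values at $(b,b',m)$, $(b,m,b')$ and $(m,b,b')$
are $-\beta\beta'T^2m$, $0$ and $\beta\beta'T^2m$. So the associator is
$\varepsilon h\zeta$. On the other hand, after choosing linear splittings
the product is that of $B\ltimes M$ plus $\varepsilon w$ for some
$w\in C_0^2$, and the associator is $-\varepsilon\,dw$. Thus
$dw=-h\zeta$. The image of $w$ in $C^2(B,B)$ represents the deformation
$\tilde A\otimes D$.

First take $\tilde A=A_k$, and define $T$ by the formulas for $t$ in
Definition \ref{def:BM}. Then $T^2=\varepsilon h_k\theta$, and we get
$\delta_M(\omega_k)=\pm h_k\eta$, with a sign independent of $k$. Next
take the trivial deformation and $T=t+\varepsilon N_i$, where $N_i$ sends
$e_i$ to $e_{s+1}$ and the other basis elements to zero. Then
$T^2=\varepsilon a_i\theta$ and $w\in J$. Hence $a_i\eta=0$ for
$1\leq i\leq s$, that is, $\fb\eta=0$.

Finally, $\lambda(\omega_k)=\rho(\omega_k)\pm h_k\eta$. These elements
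are central and $\eta^2=0$. So the Taylor expansion of
$\lambda(g)=g(\lambda(\omega_1),\ldots,\lambda(\omega_n))$ stops after
the linear term, which gives the formula.
\end{proof}

To show that certain obstructions do not vanish we reduce modulo $\fb$.

\begin{lem}\label{lem:injective}
Composition with $\pi$ is an injective map
\[\Ext^*_{B^e}(A,A/\fb A)\to\Ext^*_{B^e}(M,A/\fb A).\]
\end{lem}

\begin{proof}
Let $\Gamma=B\otimes(B/\fb B)$. The modules $A$, $M$ and $B^e$ are free
over the right hand copy of $A$. Hence for $X=A$ and $X=M$, a projective
resolution of $X$ over $B^e$ reduces to a projective resolution of
$X/\fb X$ over $\Gamma$, and
\[\Ext^*_{B^e}(X,A/\fb A)=\Ext^*_\Gamma(X/\fb X,A/\fb A).\]
Since $tM\subseteq\fb M$, the bimodule $M/\fb M$ is a direct sum of
copies of $A/\fb A$, and $\pi$ induces the projection onto one of them.
\end{proof}

We can now compute the Hochschild cohomology modulo nilpotence.

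\begin{thm}\label{thm:kernel}
With $B$ and $M$ as in Definition \ref{def:BM}, let
$\L=B\ltimes(M\oplus M)$. Then
\[\HH^*(\L)/\N\cong\{g\in S\colon\gamma(g)\in\fa\}.\]
This ring is also a quotient of $\HH^*(B\ltimes M)/\N$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:trivial} and Lemma \ref{lem:excess}, we have to
show that $\Ker\delta_M\cap S[\sigma]$ is the displayed ring. If $g\in S$
and $\gamma(g)\in\fa$, then $\delta_M(g)=0$ by Lemma
\ref{lem:derivation}, since $\fb\eta=0$ and the $W_j$ vanish in
$\HH^*(A)$.

For the converse we use the K\"unneth formula
\[\Ext^*_{B^e}(A,A/\fb A)=H^*(A,A/\fb A)\otimes\Ext^*_{D^e}(K,K).\]
The last factor has a basis $\tau_1^i\tau_2^j$, where $\tau_1$ and
$\tau_2$ have degree one and come from the two copies of $D$. The left
and right actions of $\sigma$ are given by $\tau_1^2$ and $\tau_2^2$, up
to signs which we suppress. The left and right actions of $S$ on the
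bimodule $A$ agree. Let $\kappa\colon A\to A/\fb A$ be the projection.

Suppose that $\chi=\sum_lg_l\sigma^l$ with $g_l\in S$ satisfies
$\delta_M(\chi)=0$. By naturality
\[0=\kappa\pi\circ\delta_M(\chi)=\kappa\circ\delta_A(\chi)\circ\pi
=\Bigl(\sum_{l>0}g_l\otimes(\tau_1^{2l}-\tau_2^{2l})\Bigr)\circ\pi.\]
The ring $S$ embeds in $H^*(A,A/\fb A)$, as it embeds in $H^*(A,K)$. So
Lemma \ref{lem:injective} gives $g_l=0$ for $l>0$, and $\chi=g$ lies in
$S$.

Let $\pi'\colon M\to A/\fb A$ take the coefficient of $e_{s+1}$. It is
$B$-linear because $tM\subseteq\fb M$, and $\pi'\iota=\kappa$. By Lemma
\ref{lem:derivation},
\[0=\pi'\circ\delta_M(g)=\pm\bigl(\gamma(g)\otimes(\tau_1^2-\tau_2^2)
\bigr)\circ\pi.\]
By Lemma \ref{lem:injective}, the class of $\gamma(g)$ in
$H^*(A,A/\fb A)$ is zero. In view of \eqref{eq:tate} this says that
$\gamma(g)\in\fa$.
\end{proof}

\section{Rings of invariants}

It remains to choose the data in Section 6. The forms $f_k$ will encode
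the relations of a module, and the forms $h_k$ a derivation with values
in it.

\begin{thm}\label{thm:derivation}
Let $K$ have characteristic zero and let
$S_0=K[\omega_1,\ldots,\omega_c]$. Let $U$ be an $S_0$-module presented
by generators $\nu_1,\ldots,\nu_a$ and linear relations
\[\textstyle\sum_{k,i}\alpha^j_{ki}\,\omega_k\nu_i=0\qquad
(1\leq j\leq m,\ \alpha^j_{ki}\in K).\]
Let $\partial\colon S_0\to U$ be a $K$-linear derivation which sends each
$\omega_k$ into the $K$-span of the $\nu_i$. Then there is a local
commutative algebra $\L$ with $\HH^*(\L)/\N\cong\Ker\partial$, where the
$\omega_k$ have degree two.
\end{thm}

\begin{proof}
Let $Q=K[y_1,\ldots,y_c,z_1,\ldots,z_m,u,v]$, so that $n=c+m+2$. Put
$d=a+m+3$ and $r=d+1$. Let $\mu_1,\ldots,\mu_{d-1}$ be the monomials
$u^iv^{d-i}$ with $0<i<d$. Define
\begin{gather*}
f_k=y_k^r+\textstyle\sum_{j,i}\alpha^j_{ki}\,z_j\mu_i\quad(1\leq k\leq c),\\
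f_{c+j}=z_j^r\quad(1\leq j\leq m),\qquad f_{n-1}=u^r,\qquad f_n=v^r.
\end{gather*}
These forms of degree $r$ have no common zero except the origin, so they
form a regular sequence. For $k\leq c$ write $\partial\omega_k$ as a
linear combination of the $\nu_i$, and let $h_k$ be the same combination
of the $\mu_i$. Put $h_{c+j}=\mu_{a+j}$ for $1\leq j\leq m+2$, and
\[\fb=(y_1,\ldots,y_c,z_1,\ldots,z_m,u^d,v^d)+(u,v)^{d+1}.\]
Each $f_kh_k$ lies in $\fb^2$. Indeed $y_k^r$ and $z_j^r$ lie in $\fb^2$,
we have $z_j\mu_ih_k\in z_j(u,v)^{2d}$, and $u^r\mu_i=u^d\cdot u\mu_i$,
and similarly for $v$. So \eqref{eq:condition} holds.

All the $f_k$ lie in $\fb$. The algebra $A/\fb A$ has top degree $d$, and
$\mu_1,\ldots,\mu_{d-1}$ is a basis in that degree. The partial
derivatives of the $f_k$ with respect to $u$, $v$ and the $y$'s lie in
$\fb$. The element $W$ of \eqref{eq:tate} belonging to the variable $z_j$
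is congruent to $\sum_{k,i}\alpha^j_{ki}\omega_k\mu_i$ modulo $\fb$.
Therefore the $\mu_i$ generate the $S$-submodule
\[(S\otimes_{S_0}U)\ \oplus\ \bigoplus_{j=1}^{m+2}S\mu_{a+j}\]
of $(A\otimes S)/\fa$, and the summands $S\mu_{a+j}$ are free. The
coefficient of $\mu_{a+j}$ in $\gamma(g)$ is
$\partial g/\partial\omega_{c+j}$. As the characteristic is zero, these
coefficients all vanish exactly when $g\in S_0$. In that case the
remaining component of $\gamma(g)$ is $1\otimes\partial g$, which is zero
exactly when $\partial g=0$. Now apply Theorem \ref{thm:kernel}.
\end{proof}

\begin{cor}\label{cor:invariants}
Let $K$ have characteristic zero, and let $G$ be a connected algebraic
subgroup of $\operatorname{GL}(V)$ for a finite dimensional vector space
$V$. Then there is a local commutative algebra $\L$ with
$\HH^*(\L)/\N\cong K[V]^G$, the degrees being doubled.
\end{cor}

\begin{proof}
A basis of the Lie algebra of $G$ acts on $S_0=K[V]$ by derivations
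$\partial_1,\ldots,\partial_e$ which preserve degrees, and $K[V]^G$ is
their common kernel. Let $U$ be the direct sum of $e$ copies of the
irrelevant ideal of $S_0$. It is generated by linear forms, subject to
the Koszul relations, which are linear. Apply Theorem
\ref{thm:derivation} to $\partial=(\partial_1,\ldots,\partial_e)$.
\end{proof}

Thus the counterexamples to Hilbert's fourteenth problem given by linear
actions of vector groups, such as those of Nagata and Totaro (see
\cite{T}), all occur as Hochschild cohomology rings modulo nilpotence of
commutative algebras in characteristic zero. We now have everything
needed for the main theorem.

\begin{thm}\label{thm:main}
For a field $K$ the following are equivalent.
\begin{enumerate}
\item The characteristic of $K$ is positive.
\item $\HH^*(\L)/\N$ is finitely generated for every finite dimensional
commutative $K$-algebra $\L$.
\item $\HH^*(\L)/\N$ is finitely generated for every finite dimensional
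commutative local Gorenstein $K$-algebra $\L$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:positive} shows that (1) implies (2), and (2) implies
(3). Let $K$ have characteristic zero. In Theorem \ref{thm:derivation}
take $S_0=K[\omega_1,\omega_2]$ and $U=S_0/(\omega_1)$, and let
$\partial$ be induced by $\partial/\partial\omega_2$. We get a local
commutative algebra $\L$ with
\[\HH^*(\L)/\N\cong K\oplus\omega_1K[\omega_1,\omega_2].\]
This ring is not finitely generated: a product of two elements of
positive degree is divisible by $\omega_1^2$, so the $\omega_1\omega_2^i$
are linearly independent modulo such products.

To get a Gorenstein algebra we argue as Wang and Zhou do in \cite{WZ}.
The algebra $\L'=\L\ltimes\Hom_K(\L,K)$ is commutative, local and
symmetric. By \cite[Theorem A]{AGST}, the ring homomorphism
$\psi\colon\HH^*(\L')\to\HH^*(\L)$ is surjective. Hence $\HH^*(\L')/\N$
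is not finitely generated, and (3) fails.
\end{proof}

We finish with a small example, defined over the integers, which shows
both halves of the theorem at once.

\begin{example}
Suppose that the characteristic of $K$ is not $2$ or $3$. Let
$f_1=x^3$, $f_2=y^3$, $h_1=0$, $h_2=x^2$ and $\fb=(y)$. Then
$f_1h_1+f_2h_2=y\cdot x^2y^2$. So $B=K[x,y,t]/(x^3,y^3,t^2)$, and $M$ is
free over $K[x,y]/(x^3,y^3)$ on $e_0,e_1,e_2$, with
\[te_0=ye_1,\qquad te_1=x^2y^2e_2,\qquad te_2=0.\]
Here $\fa=(y,x^2\omega_1)$ and
$\gamma(g)=x^2\,\partial g/\partial\omega_2$. Hence $\gamma(g)\in\fa$ if
and only if $\omega_1$ divides $\partial g/\partial\omega_2$. For
$\L=B\ltimes(M\oplus M)$, Theorem \ref{thm:kernel} gives
\[\HH^*(\L)/\N\cong
\begin{cases}
K\oplus\omega_1K[\omega_1,\omega_2]&\text{in characteristic }0,\\
K[\omega_2^p]\oplus\omega_1K[\omega_1,\omega_2]&
\text{in characteristic }p\geq5.
\end{cases}\]
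In characteristic zero the $45$-dimensional algebra $B\ltimes M$ is
therefore already a counterexample to the conjecture. In characteristic
$p$ the ring is minimally generated by $\omega_2^p$ and the elements
$\omega_1\omega_2^i$ with $0\leq i<p$. So in Theorem \ref{thm:positive}
neither the number of generators nor their degrees can be bounded in
terms of $\dim_K\L$ alone.
\end{example}

\begin{thebibliography}{FHJLT}

\bibitem[AGST]{AGST} Assem, I., Gatica, M. A., Schiffler, R. and
Taillefer, R., \emph{Hochschild cohomology of relation extension
algebras}, J. Pure Appl. Algebra \textbf{220} (2016), 2471--2499.

\bibitem[Av]{Av} Avramov, L. L., \emph{Infinite free resolutions}, Six
lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998,
1--118.

\bibitem[BIKO]{BIKO} Bergh, P. A., Iyengar, S. B., Krause, H. and
Oppermann, S., \emph{Dimensions of triangulated categories via Koszul
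objects}, Math. Z. \textbf{265} (2010), 849--864.

\bibitem[BG]{BG} Briggs, B. and G\'elinas, V., \emph{The
$A_\infty$-centre of the Yoneda algebra and the characteristic action of
Hochschild cohomology on the derived category}, arXiv:1702.00721.

\bibitem[BGP]{BGP} Briggs, B., Grifo, E. and Pollitz, J., \emph{The
embedded deformation problem for monomial ideals}, arXiv:2506.10827.

\bibitem[BR]{BR} Buchweitz, R.-O. and Roberts, C., \emph{The
multiplicative structure on Hochschild cohomology of a complete
intersection}, J. Pure Appl. Algebra \textbf{219} (2015), 402--428.

\bibitem[CMRS]{CMRS} Cibils, C., Marcos, E., Redondo, M. J. and Solotar,
A., \emph{Cohomology of split algebras and of trivial extensions}, Glasg.
Math. J. \textbf{45} (2003), 21--40.

\bibitem[EHSST]{EHSST} Erdmann, K., Holloway, M., Snashall, N., Solberg,
\O. and Taillefer, R., \emph{Support varieties for selfinjective
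algebras}, $K$-Theory \textbf{33} (2004), 67--87.

\bibitem[FHJLT]{FHJLT} F\'elix, Y., Halperin, S., Jacobsson, C.,
L\"ofwall, C. and Thomas, J.-C., \emph{The radical of the homotopy Lie
algebra}, Amer. J. Math. \textbf{110} (1988), 301--322.

\bibitem[FHT]{FHT} F\'elix, Y., Halperin, S. and Thomas, J.-C.,
\emph{Hopf algebras of polynomial growth}, J. Algebra \textbf{125}
(1989), 408--417.

\bibitem[FTV]{FTV} F\'elix, Y., Thomas, J.-C. and Vigu\'e-Poirrier, M.,
\emph{The Hochschild cohomology of a closed manifold}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{99} (2004), 235--252.

\bibitem[GSS]{GSS} Green, E. L., Snashall, N. and Solberg, \O.,
\emph{The Hochschild cohomology ring modulo nilpotence of a monomial
algebra}, J. Algebra Appl. \textbf{5} (2006), 153--192.

\bibitem[KLNY]{KLNY} Kolb, S., Lorenz, M., Nguyen, B. and Yammine, R.,
\emph{On the adjoint representation of a Hopf algebra}, Proc. Edinb.
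Math. Soc. \textbf{63} (2020), 1092--1099.

\bibitem[MM]{MM} Milnor, J. W. and Moore, J. C., \emph{On the structure
of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[NWW]{NWW} Nguyen, V. C., Wang, X. and Witherspoon, S.,
\emph{New approaches to finite generation of cohomology rings},
arXiv:1911.04552.

\bibitem[Sn]{Sn} Snashall, N., \emph{Support varieties and the Hochschild
cohomology ring modulo nilpotence}, arXiv:0811.4506.

\bibitem[SS]{SS} Snashall, N. and Solberg, \O., \emph{Support varieties
and Hochschild cohomology rings}, Proc. London Math. Soc. \textbf{88}
(2004), 705--732.

\bibitem[T]{T} Totaro, B., \emph{Hilbert's 14th problem over finite
fields and a conjecture on the cone of curves}, Compos. Math.
\textbf{144} (2008), 1176--1198.

\bibitem[WZ]{WZ} Wang, K. and Zhou, G., \emph{A symmetric counterexample
to the Snashall--Solberg conjecture}, arXiv:2608.17706.

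\bibitem[X]{X} Xu, F., \emph{Hochschild and ordinary cohomology rings of
small categories}, Adv. Math. \textbf{219} (2008), 1872--1893.

\end{thebibliography}
\end{document}
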